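\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title[Sutured Floer polytopes of different dimensions]{Seifert surfaces with sutured Floer polytopes of different dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Altman's theorem that both the Euler characteristic of sutured Floer homology and the sutured Floer polytope can tell apart minimal genus Seifert surfaces of one knot. Each knot in an infinite family bounds two genus one surfaces. For the first, the sutured Floer homology of the complement is supported on a line. For the second, the support of its Euler characteristic already spans a plane.
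\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ may bound several Seifert surfaces of minimal genus. Cutting $S^3$ open along such a surface $R$ gives a sutured manifold $S^3(R)$, which has a sutured Floer homology group $SFH(S^3(R))$ \cite{Ju06}. Without its gradings this group depends only on $K$ \cite[Thm.~1.5]{Ju08}. Its splitting over relative $\Spin^c$ structures, however, gives an Euler characteristic $\chi SFH(S^3(R))$ with values in a group ring, and a polytope $P(S^3(R))$ \cite{Ju10}. Juh\'asz raised the following problem; see \cite[Problem 1]{Alt}.

\begin{prob}
Can the $\Spin^c$-graded group $SFH(S^3(R))$, or the polytope $P(S^3(R))$, depend on the choice of a minimal genus Seifert surface $R$ for $K$?
\end{prob}

Hedden, Juh\'asz and Sarkar \cite{HJS} separated two surfaces by using the graded group together with the Seifert form, and Vafaee \cite{Vaf} later did so in cases where the Euler characteristic vanishes. The problem itself was solved by Altman \cite[Thm.~1]{Alt}. She found infinitely many knots for which the Euler characteristic depends on the surface, and showed that for one of them the polytope does too. We reprove her theorem, and obtain the polytope statement for every knot in our family.

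\begin{thm}\label{main}
There are infinitely many knots in $S^3$, each having minimal genus Seifert surfaces $R_1$ and $R_2$ for which
\[
\chi SFH(S^3(R_1))\not\sim\chi SFH(S^3(R_2))
\quad\text{and}\quad
\dim P(S^3(R_1))<\dim P(S^3(R_2)).
\]
In particular, no affine isomorphism between the real vector spaces containing the two polytopes carries one polytope to the other.
\end{thm}

The relation $\sim$ is that of \cite{Alt}, and is recalled in Subsection \ref{torsion}.

As in \cite{Alt}, the surfaces come from Lyon's construction \cite{Lyon}: split a Heegaard torus into two annuli, and add the same band to each. We use a different band from Altman's, namely the one that plumbs a Hopf band onto the first annulus. The knots are then twisted Whitehead doubles of torus knots. Examples of this kind are not new. Coward and Lackenby \cite{CL} point out that Lyon found two genus one surfaces for a double of the $(3,4)$ torus knot, and that only one of them is a Hopf plumbing. Lyon's construction is also used in \cite{HKMPS}.

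Our contribution is the observation that for this band it is enough to compare dimensions. The Hopf band gives a product disc in $S^3(R_1)$, which confines the support of $SFH(S^3(R_1))$ to a line. A triangular $2\times2$ determinant shows that the support of $\chi SFH(S^3(R_2))$ lies on no line. These two facts prove both assertions at once.

Product discs and the Fox calculus formula of Friedl, Juh\'asz and Rasmussen \cite{FJR} are also the tools of \cite{Alt}. There, two families of torsion polynomials are computed and their supports are compared as subsets of a lattice. The polytopes are then found by a separate argument, which uses the surface decomposition formula and the sutured Floer homology of solid tori. Here we compute the torsion of only one of the surfaces, and no Floer homology group at all. Moreover, the two polytopes computed in \cite{Alt} are both parallelograms, so the integer lattice is needed to tell them apart. A difference in dimension rules out all real affine isomorphisms.

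Section \ref{prelims} collects the general facts that we use. The construction and the proof of Theorem \ref{main} are in Section \ref{example}.

\section{Preliminaries}\label{prelims}

Homology has integer coefficients unless others are shown. The dimension of a subset of a real vector space is that of its affine hull, with $\dim\emptyset=-1$.

\subsection{Sutured manifolds}

We follow the terminology of \cite{Ga83,Ju06}. Let $R$ be a connected Seifert surface of a knot. Then $S^3(R)=(M,\ga)$ is given by $M=S^3\setminus\Int(R\times[-1,1])$ and $\ga=\partial R\times[-1,1]$. Its suture is $\partial R\times\{0\}$, and $R_+(\ga)$ and $R_-(\ga)$ are the two push-offs of $R$. This sutured manifold is strongly balanced. Since $R$ is connected, $M$ is irreducible by Alexander's theorem, and $H_2(M)=0$ by Alexander duality. In the rest of this section $(M,\ga)=S^3(R)$.

A \emph{product disc} is a properly embedded disc $D\subset M$ whose boundary meets $\ga$ in two essential arcs. Cutting along $D$ cuts each of $R_\pm(\ga)$ along one arc, and gives a balanced sutured manifold $(M',\ga')$.

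\subsection{Relative $\Spin^c$ structures and the sutured Floer polytope}

The set $\Spin^c(M,\ga)$ is a torsor over $H^2(M,\partial M)\cong H_1(M)$. Fix an equivariant bijection $\iota\colon\Spin^c(M,\ga)\to H_1(M)$, and put
\[
S(M,\ga)=\{\iota(\fs): SFH(M,\ga,\fs)\neq0\}\subset H_1(M)\subset H_1(M;\bR).
\]
The polytope $P(M,\ga)\subset H^2(M,\partial M;\bR)$ is the convex hull of the relative Chern classes $c_1(\fs,t)$ of the $\fs$ with $SFH(M,\ga,\fs)\ne0$, for a fixed boundary trivialisation $t$ \cite{Ju10}. Since $c_1(\fs,t)-c_1(\fs',t)=2(\fs-\fs')$, we have
\begin{equation}\label{PS}
\dim P(M,\ga)=\dim S(M,\ga).
\end{equation}

We need the following facts from the construction of $SFH$ in \cite{Ju06}. Every balanced sutured manifold has a balanced diagram $(\Sigma,\bal,\bbe)$ \cite[Prop.~2.13]{Ju06}. When $H_2(M)=0$, every such diagram is admissible \cite[Cor.~3.12]{Ju06}. The group $SFH(M,\ga,\fs)$ is then the homology of a complex generated by the points $\mathbf x\in\mathbb T_\alpha\cap\mathbb T_\beta$ with $\fs(\mathbf x)=\fs$. Finally, the class $\fs(\mathbf x)-\fs(\mathbf y)\in H_1(M)$ is represented by a $1$-cycle lying in the union of the curves $\bal$ and $\bbe$ \cite[Lemma 4.7]{Ju06}.

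The next lemma uses the diagram from Juh\'asz's proof of \cite[Lemma 9.13]{Ju06}.

\begin{lemma}\label{disc}
If cutting $(M,\ga)$ along a product disc gives a connected manifold $M'$, then $\dim P(M,\ga)\le b_1(M')$.
\end{lemma}

\begin{proof}
Take a balanced diagram $(\Sigma',\bal,\bbe)$ for $(M',\ga')$. We recover $(M,\ga)$ by attaching $(\text{strip})\times[-1,1]$ along two vertical rectangles in $\ga'=\partial\Sigma'\times[-1,1]$. So attaching the strip to $\partial\Sigma'$, and keeping the same curves, gives a balanced diagram for $(M,\ga)$. All of its curves lie in $M'$. Hence every difference $\fs(\mathbf x)-\fs(\mathbf y)$ lies in the image of $H_1(M')\to H_1(M)$, and $S(M,\ga)$ lies in one coset of this image. Now apply \eqref{PS}.
\end{proof}

\subsection{Sutured torsion}\label{torsion}

The Euler characteristic $\chi SFH(M,\ga)$ is recorded by the \emph{sutured torsion}
\[
\tau(M,\ga)=\sum_{\fs}\chi\bigl(SFH(M,\ga,\fs)\bigr)\,\iota(\fs)\in\bZ[H_1(M)].
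\]
It is defined up to a factor $\pm h$ with $h\in H_1(M)$, and $\doteq$ denotes equality up to such a factor. We write $\chi SFH(M_1,\ga_1)\sim\chi SFH(M_2,\ga_2)$ if $\psi(\tau(M_1,\ga_1))\doteq\tau(M_2,\ga_2)$ for some affine isomorphism $\psi\colon H_1(M_1)\to H_1(M_2)$.

Let $\dim\tau(M,\ga)$ be the dimension, in $H_1(M;\bR)$, of the set of classes with nonzero coefficient in $\tau(M,\ga)$. This number is preserved by $\sim$. A group with nonzero Euler characteristic is nonzero, so \eqref{PS} gives
\begin{equation}\label{ineq}
\dim\tau(M,\ga)\le\dim P(M,\ga).
\end{equation}

We use the Fox calculus formula of \cite{FJR} only for presentations without relators. The general formula is also recalled in \cite[\S2.3]{Alt}.

\begin{prop}[Friedl--Juh\'asz--Rasmussen]\label{fox}
Let $(M,\ga)=S^3(R)$, where $R$ has genus $g$, and suppose that $\pi_1(M)$ is free on $x_1,\dots,x_{2g}$. Let $\sigma_1,\dots,\sigma_{2g}\in\pi_1(M)$ be the images of a free basis of $\pi_1(R_-(\ga))$. Then
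\[
\tau(M,\ga)\doteq\det\bigl(\partial\sigma_i/\partial x_j\bigr),
\]
where the Fox derivatives are projected to $\bZ[H_1(M)]$.
\end{prop}

\section{The example}\label{example}

\subsection{The knots}

Fix coprime integers $p,q\ge2$. Write $S^3=U\cup_TV$, where $U$ and $V$ are solid tori with common boundary $T$. Let $k\subset T$ be a torus knot that winds $p$ times around $U$ and $q$ times around $V$. Let $A\subset T$ be an annulus with core $k$, and let $A'=T\setminus\Int A$, an annulus whose core we call $k'$.

We place in $V$ a band $B$ that crosses over $A$ like a small arched bridge and has one full twist. To be precise, choose coordinates $(u,v,w)\in(-2,2)^3$ around a point of $k$ in which
\[
V=\{w\ge0\},\qquad A=\{w=0,\ |u|\le1\},\qquad k=\{u=w=0\}.
\]
In $V$ write $(u,w)=(r\cos\theta,r\sin\theta)$ with $r\ge0$ and $0\le\theta\le\pi$. Define the arch $b$ and the half-disc $E$ beneath it by
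\[
b=\{v=0,\ r=1\},\qquad E=\{v=0,\ r\le1\}.
\]
For a small $\eps>0$, let $B$ be the band with core $b$ given by
\begin{equation}\label{band}
(r,v)=(1+t\sin2\theta,\ t\cos2\theta),\qquad |t|\le\eps,\quad 0\le\theta\le\pi.
\end{equation}
It meets $T$ only in its two ends $t\mapsto(\pm1,t,0)$, one on each component of $\partial A$. Banding these two components together along $B$ gives a knot $K=K_{p,q}$.

\subsection{The Seifert surfaces}

The knot $K$ bounds both
\[
R_1=A\cup B\qquad\text{and}\qquad R_2=A'\cup B.
\]
Orient $A$ and $A'$ so that they induce the same orientation on $\partial A=\partial A'$. The two edges $u=\pm1$ of $A$ then run in opposite directions. So do the two ends of $B$, when they are oriented as parts of $\partial B$. Hence one orientation of $B$ is compatible with both annuli, and $R_1$ and $R_2$ are Seifert surfaces for the same oriented knot. Each has Euler characteristic $-1$, and so has genus one.

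Write $Y_i=S^3(R_i)$, omitting the sutures from the notation. After reversing the orientations of $K$, $R_1$ and $R_2$ if necessary, we may assume that $R_-\subset\partial Y_2$ is the push-off of $R_2$ that moves $A'$ into $V$.

\subsection{Bounding $P(Y_1)$}

The surface $R_1$ is $A$ with a Hopf band plumbed on, and the core of the Hopf band is $\partial E$. We use the familiar product disc that comes with such a plumbing (cf.\ \cite{Ga86}).

\begin{lemma}\label{one}
We have $\dim P(Y_1)\le1$.
\end{lemma}

\begin{proof}
A point \eqref{band} of $B$ lies in $E$ exactly when $t\cos2\theta=0$ and $t\sin2\theta\le0$. Thus $E\cap R_1$ consists of $\partial E$ and two short radial arcs, at $\theta=\pi/4$ and $\theta=3\pi/4$. Each arc runs from $\partial E$ to a point where $K$ crosses $E$ transversely. Removing a thin neighbourhood of $R_1$ from $E$ therefore leaves a properly embedded disc $D\subset Y_1$. Its boundary crosses the suture exactly twice, once at the tip of each arc, so $D$ is a product disc.

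Cutting $Y_1$ along $D$ gives the exterior of $A\cup B\cup E$. This complex collapses to $A\cup E$, then to $A$, and then to $k$. Its exterior is thus the exterior of the knot $k$, which is connected and has $b_1=1$. Lemma \ref{disc} completes the proof.
\end{proof}

\subsection{Computing $\tau(Y_2)$}

Join the endpoints of $b$ by a spanning arc $a'$ of $A'$ that meets $k'$ once. The loops $k'$ and $a'\cup b$, based at their common point, form a free basis of $\pi_1(R_2)$. Let $\sigma_1$ and $\sigma_2$ be their respective push-offs to $R_-$. Both lie in $V$.

\begin{lemma}\label{two}
The group $\pi_1(Y_2)$ is free on two generators $x,y$ such that, with suitable orientations of the loops,
\[
\sigma_1=y^q\qquad\text{and}\qquad\sigma_2=y^m x^p y^n
\]
for some integers $m$ and $n$.
\end{lemma}

\begin{proof}
Cutting $V\setminus b$ along the simply connected surface $E\setminus b$ leaves $V\setminus E$, whose inclusion in $V$ is a homotopy equivalence. Let $y$ generate $\pi_1(V\setminus E)\cong\bZ$. By van Kampen's theorem, $\pi_1(V\setminus b)$ is free on $y$ and $z$, where $z$ may be any loop that meets $E$ in a single transverse point. Every other such loop has the form $y^mz^{\pm1}y^n$. The curve $k$ meets $E$ only at the origin, and does so transversely. We take $z$ to be $k$, joined to the basepoint by a path in $V\setminus(R_2\cup E)$.

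Now $S^3\setminus R_2$ is the union of $U\setminus A'\simeq U$ and $V\setminus R_2\simeq V\setminus b$. They meet in the annulus $\Int A$, whose core is $k$. In $U$ this core represents $x^p$, for a generator $x$ of $\pi_1(U)$. A second application of van Kampen's theorem gives
\[
\pi_1(Y_2)=\langle x,y,z\mid z=x^p\rangle=\langle x,y\rangle.
\]

The loop $\sigma_1$ lies just above $A'$, so it misses $E$. It winds $q$ times around $V$, and hence $\sigma_1=y^{\pm q}$. The part of $\sigma_2$ above $a'$ also misses $E$. The rest of $\sigma_2$ follows the normal push-off of $b$ from $B$ that begins and ends on the side $r>1$. By \eqref{band}, this is the curve
\[
(r,v)=(1+\eps\cos2\theta,\ -\eps\sin2\theta).
\]
It meets $E$ only at $\theta=\pi/2$, and does so transversely. Therefore $\sigma_2=y^mz^{\pm1}y^n=y^mx^{\pm p}y^n$. Reversing $\sigma_1$ or $\sigma_2$ if necessary makes both signs positive.
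\end{proof}

By Lemma \ref{two}, $H_1(Y_2)$ is free abelian on $x$ and $y$, and $\partial\sigma_1/\partial x=0$. The matrix in Proposition \ref{fox} is therefore triangular, and
\begin{equation}\label{tau}
\tau(Y_2)\doteq\frac{\partial\sigma_2}{\partial x}\cdot\frac{\partial\sigma_1}{\partial y}
\doteq(1+x+\dots+x^{p-1})(1+y+\dots+y^{q-1}).
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Since $p,q\ge2$, the monomials $1$, $x$ and $y$ all occur on the right of \eqref{tau}, so $\dim\tau(Y_2)=2$. Together with \eqref{ineq} and Lemma \ref{one}, this gives
\[
\dim\tau(Y_1)\le\dim P(Y_1)\le1<2=\dim\tau(Y_2)\le\dim P(Y_2).
\]
Hence $\chi SFH(Y_1)\not\sim\chi SFH(Y_2)$ and $\dim P(Y_1)<\dim P(Y_2)$. Affine isomorphisms preserve dimension, so none carries one polytope to the other.

It remains to check that the surfaces have minimal genus and that infinitely many knots occur. By Lemma \ref{two}, the map $H_1(R_-)\to H_1(Y_2)$ has determinant $\pm pq$. In Alexander dual bases this map is given by a Seifert matrix $L$ of $R_2$. The Alexander polynomial $\Delta_K(s)=\det(sL-L^{\mathsf T})$ is therefore a quadratic whose leading and constant coefficients both equal $\det L=\pm pq$. So $K_{p,q}$ is nontrivial, and its genus one surfaces $R_1$ and $R_2$ have minimal genus. The knot also determines the product $pq$, so the knots $K_{2,3},K_{2,5},K_{2,7},\dots$ are pairwise distinct.
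\end{proof}

\begin{thebibliography}{HKMPS}

\bibitem[Alt]{Alt} I.~Altman, \emph{Sutured Floer homology distinguishes between Seifert surfaces}, arXiv:1012.5904.

\bibitem[CL]{CL} A.~Coward and M.~Lackenby, \emph{Unknotting genus one knots}, Comment. Math. Helv. \textbf{86} (2011); arXiv:0809.4142.

\bibitem[FJR]{FJR} S.~Friedl, A.~Juh\'asz and J.~Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. \textbf{4} (2011), 431--478; arXiv:0903.5287.

\bibitem[Ga83]{Ga83} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Ga86]{Ga86} D.~Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv. \textbf{61} (1986), 519--555.

\bibitem[HKMPS]{HKMPS} K.~Hayden, S.~Kim, M.~Miller, J.~Park and I.~Sundberg, \emph{Seifert surfaces in the $4$-ball}, arXiv:2205.15283.

\bibitem[HJS]{HJS} M.~Hedden, A.~Juh\'asz and S.~Sarkar, \emph{On sutured Floer homology and the equivalence of Seifert surfaces}, Algebr. Geom. Topol. \textbf{13} (2013); arXiv:0811.0178.

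\bibitem[Ju06]{Ju06} A.~Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006), 1429--1457.

\bibitem[Ju08]{Ju08} A.~Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008), 299--350.

\bibitem[Ju10]{Ju10} A.~Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. \textbf{14} (2010), 1303--1354.

\bibitem[Ly]{Lyon} H.~C.~Lyon, \emph{Simple knots without unique minimal surfaces}, Proc. Amer. Math. Soc. \textbf{43} (1974), 449--454.

\bibitem[Va]{Vaf} F.~Vafaee, \emph{Seifert surfaces distinguished by sutured Floer homology but not its Euler characteristic}, Topology Appl. \textbf{184} (2015), 72--86.

\end{thebibliography}

\end{document}
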